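\documentclass[12pt]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\ob}{ob}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cd}[1]{\vcenter{\hbox{\xymatrix{#1}}}}
\newcommand{\lst}[1]{\langle #1 \rangle}
\newcommand{\tor}{\nrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\dCat}{\mathbb{C}at}
\newcommand{\coll}{\mathbb{C}oll}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}

\newtheorem{Prop}{Proposition}
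\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}

\begin{document}

\title{Double clubs via reflexive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}. We give a short proof of Garner's theorem that the
monad $S$ for symmetric strict monoidal categories is a double club on the
pseudo double category of categories and profunctors. A composite of
profunctors is the set of components of a reflexive graph; $S$ acts on these
graphs by a power series; and taking components commutes with power series.

\section{Introduction}

A \emph{club}, in the sense of Kelly \cite{kelly:mvfc, kelly:clubs}, is a monad
whose values can be recovered from its value at the terminal object. The
standard example is the monad $S$ on $\Cat$ for symmetric strict monoidal
categories: an arrow of $S1$ is a permutation, and an arrow of $SX$ is a
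permutation whose strands are labelled by arrows of $X$. The labels can just as
well be elements of a profunctor, so $S$ extends to the pseudo double category
$\dCat$ of categories, functors, profunctors and transformations. Garner
\cite{garner:clubs} introduced \emph{double clubs} to describe this situation,
and proved the following theorem, which underlies his treatment of
polycategories \cite{garner:poly}.
\begin{quote}
\emph{The double monad $(S,\eta,\mu)$ is a double club on $\dCat$.}
\end{quote}

The difficulty is that clubs concern pullbacks, while profunctors compose by a
quotient, and the two must be shown to be compatible. The proof in
\cite{garner:clubs}, which is the only one we know, inverts a comparison map
using cocartesian liftings for a fibration over a groupoid. One must then check
that the inverse is well defined on equivalence classes. A separate calculation
shows that $S$ is a club on the category of profunctors. Both calculations are
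omitted there, and a series of pasting arguments completes the proof.

We work instead before the quotient is taken. The proarrows of $\Y\otimes\X$
are the components of a reflexive graph $\Gamma(\Y,\X)$, and following strands
gives an isomorphism
\[
\Gamma(S\Y,S\X)\;\cong\;\sum_{n} G_n\times\Gamma(\Y,\X)^n
\]
for fixed graphs $G_n$. The pullbacks in question are thus sums of pullbacks
along product projections, and these survive the passage to components. No
lifting is chosen, and no map has to be defined on representatives. The same
kind of pullback shows that $\eta$ and $\mu$ are cartesian. Finally, a change of
bracketing exhibits the tensor product of horizontal collections as a composite
of three cartesian transformations, exactly as for ordinary clubs.

Several of the ingredients are familiar. The description of $S$ by labellings
is Kelly's \cite{kelly:mvfc}, and its extension to profunctors is also treated
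in \cite{cs, koudenburg}. Weber \cite{weber:poly} shows that $S$ is a polynomial
2-monad on $\Cat$ preserving sifted colimits, and straightens permutations in a
related way when studying Kan extensions \cite[\S2.3]{weber:kan}. The standard
fact that reflexive coequalisers of sets commute with finite products is used
in \cite{ssr} to compose monoidal profunctors. The statement of
Proposition~\ref{criterion} is Garner's. What we add is the displayed
decomposition as a route to pullback stability, and the shorter proof of that
proposition.

From \cite{garner:clubs} we take only the setting in which the theorem is
stated. This includes an ambient monoidal double category, of which we use
nothing but the formulae for its operations, recalled in Section~4. Everything
else that we need is proved here.

\textbf{Structure of the paper}. Section~2 fixes notation. Section~3 treats
clubs and power series, and Section~4 gives the definition of a double club and
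a criterion for being one. Section~5 proves the theorem, and shows that the
analogous statement for finite products, left as an exercise in
\cite{garner:clubs}, is false. Appendix~A verifies that $S$ is a double monad.

\section{Pseudo double categories}

We use the notation of \cite{garner:clubs} for the pseudo double categories of
\cite{gp}. Thus $\K$ has a category $K_0$ of objects and vertical maps, a
category $K_1$ of horizontal maps $\X\colon X_s\tor X_t$ and cells, source and
target functors $s,t\colon K_1\to K_0$, a unit functor $\I\colon K_0\to K_1$,
and a composition $\Y\otimes\X$, defined when $Y_s=X_t$. The unit constraints
are $\fl\colon\X\to\I_{X_t}\otimes\X$ and $\fr\colon\X\to\X\otimes\I_{X_s}$.

A \defn{homomorphism} $F$ consists of functors $F_0,F_1$ commuting with $s$ and
$t$, and coherent natural isomorphisms $\fe\colon\I_{FX}\to F\I_X$ and
$\fm\colon F\Y\otimes F\X\to F(\Y\otimes\X)$ with identity source and target. A
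\defn{vertical transformation} $\alpha$ is a pair of natural transformations
$\alpha_0,\alpha_1$ compatible with $s,t,\fe,\fm$. Monads in the resulting
2-category are \defn{double monads}.

A \defn{horizontal transformation} $\A$ between homomorphisms $A_s$ and $A_t$
has components $\A X\colon A_sX\tor A_tX$, which form a functor $A_c$, together
with pseudonaturality constraints. A \defn{modification}
$\ba\colon\A\Rrightarrow\B$ consists of vertical transformations
$\alpha_s\colon A_s\To B_s$ and $\alpha_t\colon A_t\To B_t$ and a natural
transformation $\alpha_c\colon A_c\To B_c$, compatible with these constraints.
The component $\ba_X$ of $\alpha_c$ has source $(\alpha_s)_X$ and target
$(\alpha_t)_X$. The constraints will play no part below.

\begin{Ex}\label{cat}
In $\dCat$ we have $\dCat_0=\Cat$, and a horizontal map $\X$ is a functor
$X_t^{\mathrm{op}}\times X_s\to\mathbf{Set}$. Its elements are
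\defn{proarrows}, each with a domain in $X_t$ and a codomain in $X_s$. A cell is
a pair of functors with an equivariant map on proarrows. Write $|\X|$ for the
set of all proarrows of $\X$, and $|X|=|\I_X|$ for the set of arrows of a
category $X$. Composition and actions are written diagrammatically:
$f\cdot g$ is $f$ followed by $g$.

A \defn{reflexive graph} is a directed graph with a chosen loop at each vertex.
Limits and sums of these are computed on vertices and on edges, and $\pi_0$
denotes the set of connected components. For $\X\colon A\tor B$ and
$\Y\colon B\tor C$, let $\Gamma(\Y,\X)$ be the reflexive graph whose vertices and
edges are the composable strings
\[
(k,g)\in|\Y|\times_{\ob B}|\X|
\qquad\text{and}\qquad
(k,f,g)\in|\Y|\times_{\ob B}|B|\times_{\ob B}|\X|.
\]
The edge $(k,f,g)$ runs from $(k\cdot f,g)$ to $(k,f\cdot g)$, and the chosen
loops have $f$ an identity. The definition of profunctor composition is
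\begin{equation}\label{pi0}
|\Y\otimes\X|=\pi_0\Gamma(\Y,\X),
\end{equation}
and $k\otimes g$ denotes the component of $(k,g)$.

Pullbacks of categories and of profunctors are formed separately on objects,
arrows and proarrows, and a functor that is bijective on arrows is invertible.
Hence:
\begin{itemize}
\item[(P)] A commutative square in $\dCat_0$ is a pullback if and only if it is
so on arrows. One in $\dCat_1$ is a pullback if and only if it is so on sources,
on targets and on proarrows.
\end{itemize}
In particular $\I$ preserves pullbacks. Moreover $\Gamma$ sends a horizontally
composable pair of pullback squares to a pullback, since its vertices and edges
are given by fibre products.
\end{Ex}

\begin{Ex}\label{S}
The objects of $SX$ are finite lists of objects of $X$. Arrows exist only
between lists of equal length $n$, and an arrow $\lst{x_i}\to\lst{y_i}$ is a
pair $(\sigma,\lst{g_i})$, where $\sigma$ lies in the symmetric group
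$\Sigma_n$ and $g_i\colon x_i\to y_{\sigma i}$. We regard it as $n$
\defn{strands}, the $i$th running from $i$ to $\sigma i$ with label $g_i$. The
proarrows of $S\X$ are defined in the same way, with labels in $|\X|$.
Composition and both actions are given by
\begin{equation}\label{comp}
(\sigma,\lst{k_i})\cdot(\tau,\lst{g_i})=(\tau\sigma,\lst{k_i\cdot g_{\sigma i}}).
\end{equation}
Functors and cells act on labels. We have $S\I_X=\I_{SX}$, so $\fe$ is the
identity, and $\fm$ is given by
\begin{equation}\label{m}
(\sigma,\lst{k_i})\otimes(\tau,\lst{g_i})\mapsto
(\tau\sigma,\lst{k_i\otimes g_{\sigma i}}).
\end{equation}
The unit $\eta$ forms lists of length one. An arrow or proarrow
$(\sigma,\lst{(\tau_i,\lst{g_{ij}}_j)}_i)$ of $SSX$ or $SS\X$ has a strand from
$(i,j)$ to $(\sigma i,\tau_ij)$ with label $g_{ij}$, and $\mu$ renumbers the
positions at each end in lexicographic order. These data form a double monad
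(Appendix~A).
\end{Ex}

\section{Clubs}

In this section all categories have pullbacks and a terminal object $1$. A
natural transformation is \defn{cartesian} if its naturality squares are
pullbacks. By pullback cancellation, it is enough to test the squares at the
maps $!\colon X\to1$. Cartesian transformations include the invertible ones,
and are closed under composition and under precomposition with any functor.

\begin{Defn}
A monad $(S,\eta,\mu)$ is a \defn{club} if $\eta$ and $\mu$ are cartesian and
$S$ preserves pullbacks along the maps $S!\colon SX\to S1$.
\end{Defn}

\noindent This is Kelly's characterisation \cite{kelly:clubs}. The last
condition is usually phrased as saying that $S\beta$ is cartesian for every
cartesian $\beta\colon B\To S$. The two forms agree, because the pullbacks along
$S!$ are, up to isomorphism, the naturality squares at $!$ of such $\beta$.

\begin{Prop}\label{star}
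Let $S$ be a club on $\mathcal C$, and let $U\colon\mathcal D\to\mathcal C$
preserve $1$. If $\alpha\colon A\To S$ and $\beta\colon B\To SU$ are cartesian,
then so is
\[
\alpha\ast\beta\;=\;\mu U\circ S\beta\circ\alpha B\colon AB\To SU.
\]
\end{Prop}
\begin{proof}
The naturality square of $\beta$ at $X\to1$ is a pullback along
$S!\colon SUX\to S1$, so $S\beta$ is cartesian. So are $\mu U$ and $\alpha B$.
\end{proof}

Call a set or reflexive graph $M$ \defn{graded} if it is given as a sum
$\sum_{n\geq0}M_n$. For another set or reflexive graph $E$, define the
\defn{power series}
\[
M[E]=\sum_{n\geq0}M_n\times E^n.
\]
Any map $u\colon M\to N$ with $N$ graded becomes degree-preserving on putting
$M_n=u^{-1}N_n$.

\begin{Prop}\label{series}
\begin{enumerate}
\item[(a)] The functor $M[-]$ preserves pullbacks. For degree-preserving
$u\colon M\to N$, the following square is a pullback, so that $u[-]$ is
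cartesian:
\[
\cd{M[E]\ar[r]\ar[d]_{u[E]} & M\ar[d]^{u}\\ N[E]\ar[r] & N.}
\]
\item[(b)] For reflexive graphs, $\pi_0(M[E])\cong(\pi_0M)[\pi_0E]$, naturally in
$M$ and $E$. Consequently $\pi_0$ preserves every pullback along a projection
$N[E]\to N$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) A sum of pullback squares is a pullback, so we may work in one degree. The
functor $M_n\times(-)^n$ preserves pullbacks, and the pullback of the projection
$N_n\times E^n\to N_n$ to $M_n$ is $M_n\times E^n$.

(b) The functor $\pi_0$ preserves sums and $1$. It also preserves binary
products, since the chosen loops allow us to follow a path in one factor while
standing still in the other. This gives the isomorphism. A pullback along
$N[E]\to N$ is a square as in (a), and $\pi_0$ carries it to the square in (a)
for $\pi_0u$ and $\pi_0E$.
\end{proof}

\begin{Prop}\label{clubs}
The monads $S_0$ and $S_1$ of Example~\ref{S} are clubs.
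\end{Prop}
\begin{proof}
A proarrow of $S\X$ or $SS\X$ is a proarrow of $S\I_1$ or $SS\I_1$ with an
arbitrary label from $|\X|$ on each strand; the labels determine the domain and
codomain. List the labels in the order of the starting points of their strands,
lexicographically for $SS\X$. Then, naturally in $\X$,
\[
|\X|\cong J[\,|\X|\,],\qquad |S\X|\cong\Sigma[\,|\X|\,],\qquad
|SS\X|\cong\Sigma'[\,|\X|\,],
\]
where $J=|\I_1|$ is a point of degree one, and $\Sigma=|S\I_1|$ and
$\Sigma'=|SS\I_1|$ are graded by the number of strands. Neither $\eta$ nor
$\mu$ changes the list of labels, so they are induced by degree-preserving maps
$J\to\Sigma$ and $\Sigma'\to\Sigma$. Taking $\X=\I_X$ gives the same description
on arrows of categories. By Proposition~\ref{series}(a) and (P), first $S_0$ and
then $S_1$ preserves all pullbacks and has cartesian unit and multiplication.
\end{proof}

\section{Double clubs}

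Let $(S,\eta,\mu)$ be any double monad on $\K$. We suppose that $K_0$ and $K_1$
have pullbacks, preserved by $s$ and $t$, and have terminal objects $1$ and
$\I_1$ respectively. All of this holds in $\dCat$. We shall use the natural
isomorphism
\[
\kappa_\Y=S\fl^{-1}\circ\fm\colon S\I_{Y_t}\otimes S\Y\to S\Y.
\]

The definition of a double club refers to the monoidal double category
$[\K,\K]_\psi/S\I$ of \cite[\S\S4--5]{garner:clubs}. Its objects are vertical
transformations $\alpha\colon A\To S$, with $A$ a homomorphism. Its horizontal
maps are modifications $\ba\colon\A\Rrightarrow S\I$, where $S\I$ has components
$S\I_X$. Vertical maps and cells are commutative triangles. Its operations are
as follows.
\begin{enumerate}
\item[(i)] The horizontal unit at $\alpha$ has source and target $\alpha$, and
components $\fe_X\circ\I_{\alpha_X}$.
\item[(ii)] The horizontal composite of $\ba$ and $\bb$, where
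$\alpha_s=\beta_t$, has source $\beta_s$, target $\alpha_t$, and components
$\kappa_{\I_X}\circ(\ba_X\otimes\bb_X)$.
\item[(iii)] The monoidal units are the object $\eta$, and the horizontal map
with source and target $\eta$ and components $\eta_{\I_X}$.
\item[(iv)] The tensor product of objects is
$\alpha\bullet\beta=\mu\circ S\beta\circ\alpha B$.
\item[(v)] The tensor product $\ba\bullet\bb$ of horizontal maps has source
$\alpha_s\bullet\beta_s$, target $\alpha_t\bullet\beta_t$, and components
\begin{align*}
\A B_tX\otimes A_s\B X
&\xrightarrow{\ \ba_{B_tX}\otimes(\alpha_s)_{\B X}\ } S\I_{B_tX}\otimes S\B X\\
&\xrightarrow{\ S\I_{(\beta_t)_X}\otimes S\bb_X\ } S\I_{SX}\otimes SS\I_X
\xrightarrow{\ \kappa_{S\I_X}\ } SS\I_X\xrightarrow{\ \mu_{\I_X}\ } S\I_X.
\end{align*}
\end{enumerate}

\begin{Defn}
An object $\alpha$ is a \defn{collection} if $\alpha_0$ and $\alpha_1$ are
cartesian. A horizontal map $\ba$ is a \defn{collection} if $\alpha_s$ and
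$\alpha_t$ are collections and $\alpha_c$ is cartesian. We write $\coll(S)$ for
the collections, with all vertical maps and cells between them.
\end{Defn}

\begin{Defn}
We say that $S$ has \defn{property (hps)} if the following hold.
\begin{itemize}
\item \textbf{(hps1)} Whenever the first two squares below are horizontally
composable pullbacks in $K_1$, their composite, the third, is a pullback:
\[
\cd{\A'\ar[r]\ar[d] & \B'\ar[d]\\ S\C'\ar[r]_{S!} & S\I_1}\qquad
\cd{\A\ar[r]\ar[d] & \B\ar[d]\\ S\C\ar[r]_{S!} & S\I_1}\qquad
\cd{\A'\otimes\A\ar[r]\ar[d] & \B'\otimes\B\ar[d]\\
S\C'\otimes S\C\ar[r] & S\I_1\otimes S\I_1.}
\]
\item \textbf{(hps2)} The functor $\I$ preserves pullbacks along the maps
$S!\colon SC\to S1$.
\end{itemize}
\end{Defn}

\begin{Defn}
The double monad $S$ is a \defn{double club} if it has property (hps) and
$\coll(S)$ is a sub-monoidal double category of $[\K,\K]_\psi/S\I$.
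\end{Defn}

\noindent Since $\coll(S)$ contains all vertical maps and cells between
collections, the second condition says precisely that collections are closed
under (i)--(v). The constraints and their axioms are then inherited.

\begin{Prop}\label{criterion}
A double monad $S$ with property (hps), for which $S_0$ and $S_1$ are clubs, is
a double club.
\end{Prop}
\begin{proof}
Let $\alpha,\beta,\ba,\bb$ be collections. In (i) and (ii), the naturality
squares at $X\to1$ of $\I_{\alpha_X}$ and of $\ba_X\otimes\bb_X$ are pullbacks by
(hps2) and (hps1), and $\fe$ and $\kappa$ are invertible. Case (iii) holds
because $\eta_0$ and $\eta_1$ are cartesian. Case (iv) is
Proposition~\ref{star} for $S_0$ and $S_1$ with $U=\id$, and it takes care of
the source and target in (v).

For the components in (v), define a natural transformation $\theta$ into $S_1$
by
\[
\theta_\Y\colon\ \A Y_t\otimes A_s\Y
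\xrightarrow{\ \ba_{Y_t}\otimes(\alpha_s)_\Y\ } S\I_{Y_t}\otimes S\Y
\xrightarrow{\ \kappa_\Y\ } S\Y.
\]
The naturality squares of $\ba_{Y_t}$ and $(\alpha_s)_\Y$ at $\Y\to\I_1$ are
horizontally composable pullbacks along $S!\colon S\I_{Y_t}\to S\I_1$ and
$S!\colon S\Y\to S\I_1$. So $\theta$ is cartesian by (hps1). By naturality of
$\kappa$ at $\bb_X$, the middle two arrows in (v) compose to
$S\bb_X\circ\kappa_{\B X}$. Therefore
\[
(\ba\bullet\bb)_X=\mu_{\I_X}\circ S\bb_X\circ\theta_{\B X}
=(\theta\ast\beta_c)_X,
\]
and this is cartesian by Proposition~\ref{star} for $S_1$ with $U=\I$.
\end{proof}

\section{The double club for symmetric strict monoidal categories}

We return to the double monad $S$ of Example~\ref{S}, for which it remains to
prove (hps). Let $G=\Gamma(S\I_1,S\I_1)$, graded by the number of strands. The
vertices of $G_n$ are the pairs $(\sigma,\tau)$ of elements of $\Sigma_n$, and
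its edges are the triples $(\sigma,\rho,\tau)$, running from
$(\rho\sigma,\tau)$ to $(\sigma,\tau\rho)$.

\begin{Prop}\label{strands}
There is a natural isomorphism of reflexive graphs
\[
\Gamma(S\Y,S\X)\cong G[\Gamma(\Y,\X)],
\]
under which $\Gamma(S!,S!)$ is the projection to $G$.
\end{Prop}
\begin{proof}
Two arrows or proarrows $(\sigma,\lst{k_i})$ and $(\tau,\lst{g_i})$ are
composable exactly when they have the same length and each pair
$(k_i,g_{\sigma i})$ is composable. As $\sigma$ and $\rho$ are bijections,
grouping the labels by strand gives bijections on vertices and on edges:
\begin{align*}
\big((\sigma,\lst{k_i}),(\tau,\lst{g_i})\big)
&\mapsto\big((\sigma,\tau),\lst{(k_i,g_{\sigma i})}\big),\\
\big((\sigma,\lst{k_i}),(\rho,\lst{f_i}),(\tau,\lst{g_i})\big)
&\mapsto\big((\sigma,\rho,\tau),\lst{(k_i,f_{\sigma i},g_{\rho\sigma i})}\big).
\end{align*}
By \eqref{comp}, the two ends of the edge on the left are sent to
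\[
\big((\rho\sigma,\tau),\lst{(k_i\cdot f_{\sigma i},\,g_{\rho\sigma i})}\big)
\quad\text{and}\quad
\big((\sigma,\tau\rho),\lst{(k_i,\,f_{\sigma i}\cdot g_{\rho\sigma i})}\big),
\]
which are the two ends of the edge on the right. On both sides, the chosen loops
are the edges in which $\rho$ and all the $f_i$ are identities. Cells act only
on labels, which gives naturality, and $\Gamma(S!,S!)$ forgets the labels.
\end{proof}

\begin{Cor}\label{hps}
The double monad $S$ has property (hps).
\end{Cor}
\begin{proof}
We saw in Example~\ref{cat} that $\I$ preserves pullbacks, which gives (hps2).
In (hps1), the composite square has the source of one given pullback and the
target of the other, so by (P) we need only consider proarrows. Applying
$\Gamma$ to the two given pullbacks yields, by Proposition~\ref{strands}, a
pullback
\[
\cd{\Gamma(\A',\A)\ar[r]\ar[d] & \Gamma(\B',\B)\ar[d]\\
G[\Gamma(\C',\C)]\ar[r] & G}
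\]
along a projection. By Proposition~\ref{series}(b), its image under $\pi_0$ is
a pullback. By \eqref{pi0}, that image is the composite square on proarrows.
\end{proof}

\begin{Cor}[Garner's theorem]
On $\dCat$, the double monad $(S,\eta,\mu)$ for symmetric strict monoidal
categories is a double club.
\end{Cor}
\begin{proof}
Proposition~\ref{clubs} and Corollary~\ref{hps} are the hypotheses of
Proposition~\ref{criterion}.
\end{proof}

Two further monads are proposed as double clubs at the end of
\cite[\S7]{garner:clubs}. For the monad for strict monoidal categories, our
proof applies unchanged with every permutation taken to be an identity. For the
monad $P$ for finite products, labels can no longer be grouped by strand, and
the statement fails.

\begin{Ex}
A proarrow of $P\X$ from $\lst{x_i}_{i\leq n}$ to $\lst{y_j}_{j\leq m}$ is a
function $\varphi\colon\{1,\dots,m\}\to\{1,\dots,n\}$ with proarrows from
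$x_{\varphi j}$ to $y_j$, and arrows of $PX$ are similar. In (hps1), let
$\C'\colon\emptyset\tor1$ and $\C\colon\emptyset\tor\emptyset$ be the empty
profunctors. Let $\B'=\B=\I_1$, mapped to $P\I_1$ by picking out, respectively,
the identity of $\lst{\star}$ and the unique arrow
$d\colon\lst{\star}\to\lst{\,}$.

The category $P\emptyset$ contains only the empty list, so the middle category
$P\emptyset\times_{P1}1$ of the composite $\A'\otimes\A$ is empty. Hence
$\A'\otimes\A$ has no proarrows. However, the proarrow of $\B'\otimes\B$ maps to
$\id\otimes d=d\otimes\id$, and so does the proarrow
$\lst{\star}\to\lst{\,}\to\lst{\,}$ of $P\C'\otimes P\C$. The composite square
is therefore not a pullback, and $P$ is not a double club.
\end{Ex}

\section*{Appendix A: The double monad}

For completeness we verify the assertion of Example~\ref{S}.

Combining a composable triple $(\sigma,\lst{f_i})$, $(\tau,\lst{g_i})$,
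$(\upsilon,\lst{h_i})$ by \eqref{comp} or \eqref{m}, in either bracketing, gives
the permutation $\upsilon\tau\sigma$, with $i$th label the corresponding
combination of $f_i$, $g_{\sigma i}$ and $h_{\tau\sigma i}$. Also
$(\id,\lst{\id})$ is a unit for \eqref{comp}. Hence $SX$ is a category and $S\X$
is a profunctor, functorially in $X$ and $\X$. This is all that
Proposition~\ref{strands} uses.

The unit constraint of $\dCat$ identifies $\pi_0G=|\I_{S1}\otimes\I_{S1}|$ with
$\Sigma$, by $(\sigma,\tau)\mapsto\tau\sigma$. So Propositions~\ref{strands}
and~\ref{series}(b) give a natural bijection
\[
|S\Y\otimes S\X|\cong(\pi_0G)[\,|\Y\otimes\X|\,]\cong\Sigma[\,|\Y\otimes\X|\,]
\cong|S(\Y\otimes\X)|,
\]
and this bijection is \eqref{m}. The observation about triples shows that it is
equivariant and satisfies the associativity axiom. The unit axioms hold because
$S\fl^{-1}$ and $S\fr^{-1}$ turn \eqref{m} into \eqref{comp}. Thus $S$ is a
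homomorphism.

Both \eqref{comp} and \eqref{m} join each strand to the strand that begins where
it ends, and combine their labels. The induced operations for $SS$ do the same,
with positions indexed by pairs. This rule is unaffected by forming lists of
length one or by renumbering positions, so $\eta$ and $\mu$ respect composition,
actions and $\fm$. They preserve identities, commute with relabelling, and have
the same formula at $\I_X$ as at $X$. They are therefore vertical
transformations. Finally, $\mu\circ\eta S$ and $\mu\circ S\eta$ leave positions
unchanged, while $\mu\circ\mu S$ and $\mu\circ S\mu$ both number triples of
indices lexicographically.

\begin{thebibliography}{10}

\bibitem{cs}
G.~S.~H. Cruttwell and M.~A. Shulman, A unified framework for generalized
multicategories, \emph{Theory Appl. Categ.} 24 (2010), 580--655.

\bibitem{garner:clubs}
R.~Garner, Double clubs, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 47
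(2006); arXiv:math/0606733.

\bibitem{garner:poly}
R.~Garner, Polycategories via pseudo-distributive laws, \emph{Adv. Math.} 218
(2008), 781--827.

\bibitem{gp}
M.~Grandis and R.~Par\'e, Limits in double categories, \emph{Cah. Topol. G\'eom.
Diff\'er. Cat\'eg.} 40 (1999), 162--220.

\bibitem{kelly:mvfc}
G.~M. Kelly, Many-variable functorial calculus I, in \emph{Coherence in
Categories}, Lecture Notes in Math. 281, Springer, 1972, 66--105.

\bibitem{kelly:clubs}
G.~M. Kelly, On clubs and data-type constructors, in \emph{Applications of
Categories in Computer Science}, London Math. Soc. Lecture Note Ser. 177,
Cambridge University Press, 1992, 163--190.

\bibitem{koudenburg}
S.~R. Koudenburg, Algebraic Kan extensions in double categories,
arXiv:1406.6994.

\bibitem{ssr}
D.~I. Spivak, P.~Schultz and D.~Rupel, String diagrams for traced and compact
categories are oriented 1-cobordisms, arXiv:1508.01069.

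\bibitem{weber:poly}
M.~Weber, Polynomials in categories with pullbacks, arXiv:1106.1983.

\bibitem{weber:kan}
M.~Weber, Algebraic Kan extensions along morphisms of internal algebra
classifiers, arXiv:1511.04911.

\end{thebibliography}

\end{document}
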